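\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{amsfonts}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\DeclareMathOperator{\colim}{colim}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}

\title{A Direct Proof of Barr's Embedding Theorem for Enriched Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the enriched Barr embedding theorem from the Yoneda lemma and one explicit inverse system of regular epis over each object.
\end{abstract}

\section{Introduction}

M. Barr showed in \cite{Barr1}, and by another method in \cite{Barr}, that every small regular category has a fully faithful regular functor into a presheaf category. D. Chikhladze \cite{Chik} extended the second proof to categories enriched in a locally finitely presentable base $\bV$. S. Lack and G. Tendas \cite{LT} gave a more economical version, for a wider notion of regularity over a narrower class of bases. Both enriched proofs take place in the category $Lex(\bC, \bV)$ of left exact functors. They establish stability properties of its regular monos, embed each of its objects in a regular functor by a transfinite construction, deduce that the regular functors are codense, and then cut these down to a small set.

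We prove Chikhladze's theorem (Theorem \ref{main}) without any of these steps, and without assuming the ordinary theorem. A recursion on the natural numbers produces one regular functor $P_A$ for each object $A$, and these functors alone index the embedding. By the Yoneda lemma, a natural transformation between evaluation functors is given by a morphism of $\bC$ after passing along a regular epi, and this morphism descends. Thus all descent takes place in $\bC$ itself. The codensity theorem of \cite{Chik} is not needed, but we recover it at the end from the same construction.

The ingredients have a history. Inverse systems of regular epis are the tool of Barr's first proof, which adapts S. Lubkin \cite{Lubkin} and was simplified by M. Makkai \cite{Makkai1}. The $P_A$ are enriched analogues of the principal prime models of \cite{Makkai2}, and for $\bV = Set$ our argument belongs to this line of proofs. Our indexing by finite subdiagrams is dual to the fat small object argument of M. Makkai, J. Rosick\'y and L. Vok\v{r}\'{\i}nek \cite{MRV}, which builds on the good colimits of J. Lurie \cite[A.1.5]{Lurie}. The extension property in Lemma \ref{system}~(3) plays the part of the weak reflections of \cite{LT}. Our contribution is to show that these ideas give the enriched theorem directly.

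\section{Regular categories}

As in \cite{Chik}, the base $\bV$ is a symmetric monoidal closed category which is locally finitely presentable in the sense of G.M. Kelly \cite{Kelly}. That is, the underlying category $\bV_0$ is locally finitely presentable, and its finite (finitely presentable) objects include the unit $I$ and are closed under $\otimes$. We use the standard fact that the finite objects are dense: the functors $\bV_0(X, -)$ with $X$ finite form a fully faithful functor from $\bV_0$ to presheaves on the finite objects \cite[Chapter 1]{AR}.

Functors and natural transformations between $\bV$-categories are enriched. The morphisms of a $\bV$-category $\bC$ are those of its underlying category $\bC_0$, and limits and colimits of diagrams of morphisms are conical. Finite limits consist of finite conical limits and cotensors $B^X$ with finite $X$. A functor preserving them is left exact. From \cite{KellyBook} we use the Yoneda lemma and the pointwise computation of limits and colimits in functor categories.

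A morphism $q$ of $\bV$ is a \emph{pure epi} if $\bV_0(X, q)$ is surjective for every finite $X$.

\begin{proposition} \label{facts}
The base $\bV$ has the following properties.
\begin{enumerate}
\item[(1)] A morphism $q$ is invertible if $\bV_0(X, q)$ is bijective for every finite $X$.
\item[(2)] A pure epi is the coequalizer of its kernel pair.
\item[(3)] A filtered colimit of left exact $\bV$-valued functors is left exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\bV_0(X, -)$ with $X$ finite takes a pure epi and its kernel pair to a surjection and its kernel pair, which form a coequalizer diagram. Fully faithful functors reflect isomorphisms and colimits, so density gives (1) and (2). For (3), filtered colimits commute with finite conical limits in $\bV_0$. They commute with $[X, -]$ for finite $X$ by (1), since $\bV_0(Y, [X, -]) \cong \bV_0(Y \otimes X, -)$ and $Y \otimes X$ is finite whenever $Y$ is.
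\end{proof}

A regular epi is a morphism which is a coequalizer. It is then the coequalizer of its kernel pair, when that exists. The notion of regularity is that of \cite{Chik}.

\begin{definition}
Call a $\bV$-category \emph{regular} when it has finite limits and coequalizers of kernel pairs, every pullback of a regular epi is a regular epi, and $e^X$ is a regular epi for every regular epi $e$ and finite $X$. Call a functor \emph{regular} when it is left exact and takes regular epis to regular epis.
\end{definition}

We say that a left exact functor $T : \bC \to \bV$ is \emph{strongly regular} if it takes regular epis to pure epis. By Proposition \ref{facts} (2), such a functor is regular.

\section{Embedding theorem}

From now on $\bC$ is a small regular $\bV$-category.

\begin{lemma} \label{system}
For every object $A$ there is an inverse system $(A_s)$ in $\bC$, indexed by a small directed poset with least element $0$, such that $A_0 = A$ and:
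\begin{enumerate}
\item[(1)] every transition map $A_t \to A_s$ is a finite composite of regular epis;
\item[(2)] for every regular epi $e : C \to A_s$, some transition map $A_t \to A_s$ factors through $e$;
\item[(3)] for every strongly regular $T$, each projection $\lim_t TA_t \to TA_s$ is a pure epi.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a poset $N$, the union of down-closed subsets $N_0 \subseteq N_1 \subseteq \cdots$, and a diagram $D : N^{op} \to \bC_0$. A finite nonempty down-closed subset $s$ will be called a \emph{stage}, and $A_s$ denotes a chosen limit of $D$ restricted to $s$.

Let $N_0$ be a single point, sent by $D$ to $A$. To obtain $N_{n+1}$ from $N_n$, adjoin a new element $\nu$ for each stage $s \subseteq N_n$ and each regular epi $e : C \to A_s$. The elements strictly below $\nu$ are to be those of $s$. Put $D\nu = C$, and for $\mu \in s$ let $D\nu \to D\mu$ be $e$ followed by the projection $A_s \to D\mu$. We write $s_\nu = s$ and $e_\nu = e$.

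Since $\bC$ is small, $N$ is a set. The stages cover $N$ and are closed under binary unions, so they form a directed poset with least element $0 = N_0$. The $A_s$, with the maps given by restriction, are our inverse system.

(1) Any stage $t \supseteq s$ is reached from $s$ by adding one element at a time, each minimal among those still missing. So we may suppose that $t = s \cup \{\nu\}$ with $\nu \notin s$. Then $s_\nu \subseteq s$, and no element of $s$ lies above $\nu$. A cone over $t$ is therefore a cone over $s$ together with a lifting through $e_\nu$ of the induced map into $A_{s_\nu}$. In other words
\[
\xymatrix{
A_t \ar[r] \ar[d] & D\nu \ar[d]^{e_\nu} \\
A_s \ar[r] & A_{s_\nu}
}
\]
is a pullback, and $A_t \to A_s$ is a regular epi.

(2) Being finite, $s$ lies in some $N_n$. Take the element $\nu$ then adjoined for $s$ and $e$, and put $t = s \cup \{\nu\}$. The square above gives the factorization.

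(3) Let $X$ be finite. As $T$ is left exact, a map $X \to TA_s$ is a cone $(x_\mu : X \to TD\mu)_{\mu \in s}$. It is enough to extend this cone to $N$, since its restrictions to the stages then form a map $X \to \lim_t TA_t$. Suppose it has been extended to $s \cup N_n$, and let $\nu \in N_{n+1}$ lie outside this set. The part of the cone over $s_\nu \subseteq N_n$ is a map $X \to TA_{s_\nu}$. Choose $x_\nu$ to be a lifting of this map through the pure epi $Te_\nu$. Every such $\nu$ is maximal in $s \cup N_{n+1}$, so these choices give a cone over $s \cup N_{n+1}$. Induction on $n$ completes the extension.
\end{proof}

Fix such a system for each $A$, and define in $[\bC, \bV]$
\[
P_A = \colim_s \bC(A_s, -).
\]
For finite $X$ we have, naturally in $B$,
\begin{equation} \label{elements}
\bV_0(X, P_A B) \cong \colim_s \bC_0(A_s, B^X).
\end{equation}
In particular the elements $I \to P_A B$ are the classes $[g]$ of morphisms $g : A_s \to B$.

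\begin{proposition} \label{models}
The functor $P_A$ is strongly regular. If $f, f' : A \to B$ satisfy $P_A f = P_A f'$, then $f = f'$.
\end{proposition}

\begin{proof}
By Proposition \ref{facts} (3), $P_A$ is left exact. Let $e : C \to B$ be a regular epi, let $X$ be finite, and let $x : A_s \to B^X$. The pullback of $e^X$ along $x$ is a regular epi onto $A_s$, so by Lemma \ref{system} (2) some composite $A_t \to A_s \to B^X$ factors through $e^X$. By (\ref{elements}), this says that $P_A e$ is a pure epi.

If $P_A f = P_A f'$, evaluating at $[1_A]$ gives $[f] = [f']$. Hence $fd = f'd$ for some transition map $d : A_s \to A$, and $d$ is epi by Lemma \ref{system} (1).
\end{proof}

Let $\bT$ be the full sub-$\bV$-category of $[\bC, \bV]$ on the functors $P_A$. It is small, having one object for each object of $\bC$.

\begin{theorem} \label{main}
For every small regular $\bV$-category $\bC$, the evaluation functor
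\[
E : \bC \to [\bT, \bV], \qquad (EB)(T) = TB,
\]
is regular and fully faithful.
\end{theorem}

\begin{proof}
Each $T$ in $\bT$ preserves finite limits, and takes a regular epi with its kernel pair to a coequalizer diagram. Limits and colimits in $[\bT, \bV]$ are pointwise, so $E$ is regular. By Proposition \ref{models}, the underlying functor $E_0$ is faithful.

To see that $E_0$ is full, take $\alpha : EA \to EB$ and write $P = P_A$. By the Yoneda lemma $\bT(P, T) \cong \lim_t TA_t$, naturally in $T$. The projections form natural transformations
\[
\pi_s : \bT(P, -) \to EA_s,
\]
with $\pi_s$ taking $1_P$ to $[1_{A_s}]$. Each $\pi_s$ is epi, since by Lemma \ref{system} (3) its components are. The transformation $\alpha\pi_0$ takes $1_P$ to an element of $PB$, which is $[g]$ for some $g : A_s \to B$. The transformation $Eg \circ \pi_s$ also takes $1_P$ to $[g]$, so the two are equal, again by the Yoneda lemma. Now $\pi_0 = Ed \circ \pi_s$, where $d : A_s \to A$ is the transition map. Cancelling $\pi_s$ we get
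\begin{equation} \label{local}
\alpha \circ Ed = Eg.
\end{equation}

It remains to remove $d$. Suppose that $e : C' \to C$ is a regular epi and that $\beta : EC \to EB$ satisfies $\beta \circ Ee = Eh$ for some $h : C' \to B$. If $k_1, k_2$ is the kernel pair of $e$, then
\[
E(hk_1) = \beta \circ E(ek_1) = \beta \circ E(ek_2) = E(hk_2).
\]
Faithfulness gives $hk_1 = hk_2$, so $h = fe$ for some $f : C \to B$. As $Ee$ is epi, $\beta = Ef$. By Lemma \ref{system} (1), $d$ is a finite composite of regular epis. Removing these from (\ref{local}) one at a time shows that $\alpha$ is in the image of $E_0$.

Finally, let $X$ be finite. Since $E$ preserves the cotensor $B^X$, the functor $\bV_0(X, -)$ takes $E_{AB} : \bC(A, B) \to [\bT, \bV](EA, EB)$ to the function
\[
\bC_0(A, B^X) \to [\bT, \bV]_0(EA, E(B^X))
\]
given by $E_0$. We have just shown that this is a bijection. By Proposition \ref{facts}~(1), $E_{AB}$ is invertible.
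\end{proof}

This completes the proof of the embedding theorem. For the sake of comparison with \cite{Chik}, we show how the same construction gives codensity. Write $\bL = Lex(\bC, \bV)$, and let $\bR$ be its full subcategory of regular functors. Only here do we need three further standard facts: $\bL$ has tensors \cite{Kelly}; each of its objects is a filtered colimit of representables \cite{Kelly}, and hence a directed one \cite[Theorem 1.5]{AR}; and regular epis in a regular category compose \cite{Barr1}.

\begin{theorem}
The inclusion of $\bR$ in $\bL$ is codense.
\end{theorem}

\begin{proof}
Write an object $F$ of $\bL$ as $\colim_{\mu \in N_0} \bC(D\mu, -)$, with $N_0$ a directed poset. Replacing $N_0$ by the poset of its finite subsets having a greatest element, we may assume that each element has finitely many predecessors. Carry out the construction of Lemma \ref{system} starting from this diagram on $N_0$, and put $P = \colim_s \bC(A_s, -)$. For a stage $s$ write $s' = s \cap N_0$. By cofinality $F \cong \colim_s \bC(A_{s'}, -)$, so the transition maps $d_s : A_s \to A_{s'}$ induce a morphism $p : F \to P$.

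Every element of $s \setminus s'$ is an adjoined one, so the proof of Lemma \ref{system} (1) shows that $d_s$ is a regular epi. The proofs of Lemma \ref{system} (2) and Proposition \ref{models} show that $P$ is strongly regular. For strongly regular $T$, the proof of Lemma \ref{system} (3) extends any cone on $TD$ with finite vertex from $N_0$ to $N$, so $\bL(p, T)$ is a pure epi.

Let $K_s$ be the kernel pair of $d_s$, and put $G = \colim_s \bC(K_s, -)$. A filtered colimit of equalizers is an equalizer, so $p$ is the equalizer of the two induced maps $P \to G$. In particular, every object of $\bL$ has a mono into a strongly regular functor. Composing with such a mono $G \to Q$ exhibits $p$ as the equalizer of a pair $u, v : P \to Q$ in $\bR$.

Now let $H$ be in $\bL$, and let $\alpha : \bL(F, -) \to \bL(H, -)$ be natural on $\bR$. Naturality gives $u\alpha_P(p) = v\alpha_P(p)$, so $\alpha_P(p) = ph$ for a unique $h : H \to F$. By the Yoneda lemma, $\alpha$ and $\bL(h, -)$ agree after precomposition with $\bL(p, -)$. They therefore agree at every strongly regular functor. By naturality they agree at every object of $\bR$, since each has a mono into a strongly regular functor. Thus $\alpha$ is induced by a unique $h$. Applying this to the tensors $X \cdot H$, for all $X$ in $\bV$, shows that $\bL(H, F)$ is the object of natural transformations $\bL(F, -) \to \bL(H, -)$ on $\bR$.
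\end{proof}

\end{document}
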